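\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ISE}{\mathit{ISE}}
\newcommand{\MISE}{\mathit{MISE}}
\newcommand{\CV}{\mathit{CV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\quad}
\newcommand{\eop}{\hfill$\square$\par}

\begin{document}

\title{THE OPTIMAL REMAINDER IN THE EXACT ORACLE INEQUALITY FOR KERNEL DENSITY ESTIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
From an i.i.d.\ sample on the real line we select a kernel, among all kernels with monotone Fourier transform, by a lightly penalized cross-validation. The resulting estimator satisfies an exact oracle inequality with an absolute constant for every square-integrable density $f$. For bounded $f$ the remainder is of order $(\|f\|_\infty/n)^{2/3}R^{1/3}$, where $R$ is the risk of the monotone oracle. It contains no logarithm and no additive term, and we show that no kernel selection rule does better. The proof decomposes the choice of a kernel into a continuum of choices of a cut-off frequency.
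\end{abstract}

\section{Introduction}

An oracle inequality compares a data-driven estimator with the best member of a given family, chosen with knowledge of the truth. It is called exact if its leading constant is one. The quality of the procedure is then decided by the remainder, and it is natural to ask how small the remainder can be.

We study this question for the \emph{monotone oracle} in density estimation. This is the kernel estimator of least mean integrated squared error among all kernels whose Fourier transform decreases on $\mathbb R^+$. The family contains every rescaling of the Gaussian, sinc and Pinsker kernels. Let $R$ denote the risk of the oracle. Dalelane (2005) minimized the cross-validation criterion over the kernels of this family that are band-limited to $[-n,n]$. For bounded densities her theorem gives the remainder
\[
O(n^{-\delta})R+O(n^{\delta-1}\ln^{5/2}n),\qquad\delta>0,
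\]
which at best is $(R/n)^{1/2}$ times a power of $\ln n$.

Blockwise shrinkage is another route. Rigollet (2006) obtained from it an asymptotically exact monotone oracle inequality. Efromovich (2008) proved inequalities relative to a blockwise oracle for all square-integrable densities, and deduced sharp minimax adaptivity for every positive Sobolev index and for infinitely differentiable classes. Smaller families of kernels were treated by Stone (1984), Rigollet, Tsybakov (2007) and Lerasle, Magalh\~aes, Reynaud-Bouret (2016). In the Gaussian sequence model, the minimization of estimated risk over monotone weights was analysed by Beran, D\"umbgen (1998) and Ma, Foster, Stine (2015), again with square-root remainders. To our knowledge the square root has not been improved for the monotone oracle, and no lower bound is available.

We show that the correct exponent is one third. In units of $1/n$, the price of not knowing the best kernel is $(nR)^{1/3}$ instead of $(nR)^{1/2}$. The upper bound holds without boundedness, smoothness or a prescribed band limit, the role of $\|f\|_\infty$ being taken by the concentration function of $f$. For bounded densities, a matching lower bound holds for all kernel selection rules over the whole range of $R$. On Sobolev classes with index greater than $1/2$ it holds for all estimators. Dalelane's own estimator achieves the cube root up to two additive terms. One of them is logarithmic and cannot be removed.

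The method is to write a monotone Fourier transform as a mixture of indicator functions. Loss, risk and cross-validation criterion are all linear in this mixture, so each level poses a separate problem of choosing one cut-off frequency. The passage from slopes of a concave majorant to maximizers is the switch relation of Groeneboom (1985), and the cube root is familiar from isotonic regression (Zhang (2002)). A single level may have no curvature at its optimum, but on average over the levels there is enough. Fourth moments then suffice to control the noise.

Section 2 states the results. Section 3 derives the upper bounds from three propositions, which are proved in section 4. Section 5 comments on computation. The appendix contains two lemmas and the lower bounds.

\section{Main results}

Let $X_1,\dots,X_n$, $n\ge3$, be i.i.d.\ with density $f\in L_2(\mathbb R)$. Let $\varphi$ be the characteristic function, $\varphi_n(\omega)=n^{-1}\sum_je^{i\omega X_j}$, and
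\[
Q(h)=\sup_x\int_x^{x+h}f,\qquad y=n|\varphi_n|^2,\qquad\kappa=\frac n{n-1}.
\]
Let $\mathcal K$ be the set of kernels $K\in L_2$ whose Fourier transform $\widehat K$ is even, takes values in $[0,1]$ and is non-increasing on $(0,\infty)$. For $\widetilde f_K(x)=n^{-1}\sum_jK(X_j-x)$ put $\ISE(K)=\|\widetilde f_K-f\|_2^2$, and for non-random $K$ put $\MISE(K)=E\,\ISE(K)$. The monotone oracle $K^*$ minimizes $\MISE$ over $\mathcal K$. We write
\[
R=R_n(f)=\MISE(K^*),\qquad \rho=\max\Bigl\{Q\Bigl(\frac1{nR}\Bigr),\frac1n\Bigr\}.
\]
The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants unless stated otherwise.

We consider two selection rules. The kernel $K_0$ minimizes
\[
\CV(K)=\int\widetilde f_K^2-\frac2{n(n-1)}\sum_{i\ne j}K(X_i-X_j)
=\frac1{\pi n}\int_0^\infty\bigl(\widehat K^2y-2\kappa\widehat K(y-1)\bigr)
\]
over all $K\in\mathcal K$ with $\operatorname{supp}\widehat K\subseteq[-T,T]$. The choice $T=n$ gives Dalelane's estimator. The kernel $K_1$ uses a penalty instead of a band limit. Set
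\begin{equation}\label{pen}
\widetilde V=\frac1n\max_{t\ge0}\int_0^t(y-2),\qquad p(t)=\widetilde V^{2/5}t^{3/5}+3n^{-2/3}t .
\end{equation}
Let $\widetilde y$ be the right derivative of the least concave majorant of $t\mapsto\int_0^ty-p(t)$ on $[0,\infty)$, and define
\[
\widehat K_1(\omega)=\kappa\Bigl(1-\frac1{\max\{\widetilde y(|\omega|),1\}}\Bigr).
\]
This amounts to cross-validation with $y$ replaced by $y-p'$. The estimator is equivariant under shifts and rescalings and needs no input besides the sample.

\head{Theorem 1}{\sl For every density $f\in L_2$ and every $n\ge3$,
\[
|E[\ISE(K_1)]-R|\ \le\ E|\ISE(K_1)-\ISE(K^*)|\ \lesssim\ \rho^{2/3}R .
\]}
\head{Remark 1}We have $Q(h)\le\min\{h\|f\|_\infty,\,h^{1/2}\|f\|_2\}$ and $R\le\|f\|_2^2\le\|f\|_\infty$. Hence
\begin{equation}\label{special}
|E[\ISE(K_1)]-R|\ \lesssim\ \min\Bigl\{\Bigl(\frac{\|f\|_\infty}n\Bigr)^{2/3}R^{1/3},\ \Bigl(\frac{\|f\|_2^2}n\Bigr)^{1/3}R^{2/3}\Bigr\}.
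\end{equation}

\head{Theorem 2}{\sl (a) If $f\in L_2$ and $160\,nR\le T\le n^2\|f\|_2^2$, then
\[
E|\ISE(K_0)-\ISE(K^*)|\ \lesssim\ \rho^{2/3}R+\frac{\|f\|_2^2}n\ln\frac T{nR}+\frac{nR^2}T .
\]
(b) If $T=n$ and $f$ is a fixed bounded density with $nR_n(f)=o(\ln n)$, then
\[
\liminf_{n\to\infty}\ \frac{n\,E[\ISE(K_0)]}{\ln n}>0 .
\]}
\head{Remark 2}For $T=n$ and fixed bounded $f$, the remainder in (a) is $O(n^{-2/3}R^{1/3}+n^{-1}\ln n+R^2)$. The term $R^2$ accounts for the band limit, which Dalelane (2005) treats as negligible. It is absorbed by the first term when $R\le n^{-2/5}$. Part (b) applies to the normal density, for which $R=O(n^{-1}\sqrt{\ln n})$. There the risk of $K_0$ is of larger order than that of the oracle, so some modification of cross-validation is necessary.

\medskip
Let $\mathcal F(L,r)$ be the set of densities with $\|f\|_\infty\le L$ and $R_n(f)\le r$.

\head{Theorem 3}{\sl (a) There are absolute constants $C_0,\epsilon_0>0$ such that, whenever $C_0\le nr/L\le n$, every data-dependent choice of $K\in\mathcal K$ satisfies
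\[
\sup_{f\in\mathcal F(L,r)}\bigl\{E[\ISE(K)]-R_n(f)\bigr\}\ \ge\ \epsilon_0\,(L/n)^{2/3}r^{1/3}.
\]
(b) Let $0<\gamma<3/5$. With constants depending on $\gamma$, the same bound holds in the range $C_0\le nr/L\le n^\gamma$ for every estimator, whether of kernel type or not.}

\head{Remark 3}Since $R\le\|f\|_\infty$, part (a) covers all values of the oracle risk above the parametric level. It matches (\ref{special}). For estimators that are not of kernel type we do not determine the optimal remainder when $nr/L\ge n^{3/5}$.

\medskip
Let $\mathcal S_\beta(L)$ be the set of densities with $\frac1{2\pi}\int|\omega|^{2\beta}|\varphi|^2\le L$.

\head{Corollary}{\sl (a) If $f\in L_2$ and $\varphi$ does not have compact support, then $E[\ISE(K_1)]/R_n(f)\to1$. If $\varphi$ has compact support, then $E[\ISE(K_1)]=O(1/n)$.

(b) For $\beta>1/2$ and large $n$, with constants depending on $\beta$ and $L$,
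\[
\inf_{\check f}\ \sup_{f\in\mathcal S_\beta(L)}\bigl\{E\|\check f-f\|_2^2-R_n(f)\bigr\}\ \asymp\ n^{-1+1/(6\beta+3)} .
\]
The infimum is over all estimators, and $\widetilde f_{K_1}$ attains this order for all $\beta$ and $L$ simultaneously.}

\medskip
For comparison, the square-root remainder on $\mathcal S_\beta(L)$ is $n^{-1+1/(4\beta+2)}$, up to logarithms.

\section{Proofs}

Frequencies range over $(0,\infty)$ unless indicated otherwise. Put
\[
a=|\varphi|^2,\qquad V=\int a=\pi\|f\|_2^2,\qquad m=Ey=1+(n-1)a,\qquad w=(n-1)\operatorname{Re}(\varphi_n\bar\varphi),
\]
so that $Ew=m-1$. For an interval $I$ define
\[
A(I)=\int_Im,\qquad\alpha(I)=\int_I(m-1),\qquad Z(I)=\int_I(y-m),\qquad W(I)=\int_I(w-m+1),
\]
and $N=|Z|+|W|$. We write $Z(s,t)$ for the oriented integral from $s$ to $t$, and similarly for the others. For an interval function $Y$, let $Y^*(I)=\sup_{J\subseteq I}|Y(J)|$.

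\head{Decomposition into levels}Every $K\in\mathcal K$ can be written a.e.\ as
\[
\widehat K=\kappa\ell,\qquad\ell(\omega)=\int_1^n\one\{\omega<t_c\}\,\frac{dc}{c^2},
\]
with cut-offs $t_c$ that are non-increasing in the level $c$. Then $\ell^2(\omega)=2\int_1^n(1-1/c)\one\{\omega<t_c\}c^{-2}dc$, and Plancherel's theorem gives
\begin{equation}\label{layer}
\pi n\,\ISE(K)=nV+2\kappa^2\int_1^n\int_0^{t_c}\bigl[(1-1/c)y-w\bigr]d\omega\,\frac{dc}{c^2}.
\end{equation}
With $G_c(t)=\int_0^t(m-c)$ we get in the same way
\[
\pi n\,\MISE(K)=nV-2\kappa^2\!\int_1^nG_c(t_c)\frac{dc}{c^3},\qquad
\pi n\,\CV(K)=-2\kappa^2\!\int_1^n\!\int_0^{t_c}(y-c)\,d\omega\frac{dc}{c^3}.
\]
Let $\tau_c$ be the largest maximizer of $G_c$. It is non-increasing in $c$ and vanishes for $c\ge n$. Therefore the $\tau_c$ are the cut-offs of $K^*$, and $\ell^*=1-1/m^\downarrow$, where $m^\downarrow$ is the slope of the least concave majorant of $A(0,\cdot)$. Likewise the cut-offs $\widetilde\tau_c$ of $K_0$ maximize $\int_0^t(y-c)$ over $t\le T$, and those of $K_1$ maximize $\int_0^t(y-c)-p(t)$ over $t\ge0$.

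The convex function $\Phi(c)=G_c(\tau_c)$ satisfies $\Phi'(c)=-\tau_c$ a.e., $\Phi(1+)=(n-1)V$ and $\Phi(n)=0$. Put
\[
D=\int\ell^*=\int_1^n\tau_c\,\frac{dc}{c^2}\ \le\ (n-1)V .
\]
Integration by parts gives $\pi nR=\kappa^2D-\kappa V$. Monotonicity of $\tau_c$ and $\Phi(c)\le\alpha(0,\tau_c)$ give
\begin{equation}\label{tau}
\tau_c\le\frac{cD}{c-1},\qquad\alpha(\tau_c,\infty)\le\Phi(1+)-\Phi(c)\le c^2D .
\end{equation}
In particular $\tau_2\le2D$ and $\alpha(2D,\infty)\le4D$.

Next we compare $D$ with $nR$. As $a$ is a real characteristic function, $1-a(2\omega)\le4(1-a(\omega))$. Thus $\{a>1/2\}$ has at least twice the measure of $\{a>7/8\}$, and so $V\le3\int_{a\le7/8}a\le24\int a(1-a)$. Minimizing the risk at each frequency separately shows $\pi nR\ge\int a(1-a)$. Altogether
\[
V/2\le D\le nV,\qquad nR\lesssim D\le80\,nR .
\]
Put $\varrho=\max\{Q(1/D),1/n\}$ and $M=\varrho D$. Since $Q$ is monotone and subadditive, $\varrho\asymp\rho$.

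\medskip
Let $\Delta_c(t)=G_c(\tau_c)-G_c(t)\ge0$ and
\[
\Gamma_c=\sup_{t\le\bar T}\bigl[4N(\tau_c,t)-\Delta_c(t)-3(p(t)-p(\tau_c))_+\bigr]_+ .
\]
For $K_1$ we take $\bar T=n^{16}V$ and $p$ from (\ref{pen}). For $K_0$ we take $\bar T=T$ and $p=0$. The following propositions are proved in section 4.

\begin{itemize}
\item[\textbf{A1}] $V\lesssim M$, and $EZ(I)^2\lesssim MA(I)$ for every interval $I$.
\item[\textbf{A2}] There is a random variable $T_0$ that bounds all cut-offs of $K_1$ and satisfies, with $\Omega=\{T_0\le n^{16}V\}$,
\[
E[T_0\one_{\Omega^c}]\lesssim V/n,\qquad E[\widetilde V\one_\Omega]\lesssim V,\qquad P(\widetilde V<V/4)\lesssim D/(nV).
\]
\item[\textbf{A3}] $E\int_1^n\Gamma_c\,c^{-2}dc\lesssim\varrho^{2/3}D$ in the case of $K_1$. In the case of $K_0$, under the hypotheses of Theorem 2(a), the same holds with the additional term $V\ln(T/(nR))$.
\end{itemize}

\head{Proof of Theorem 1}By (\ref{layer}), $\pi n(\ISE(K_1)-\ISE(K^*))=2\kappa^2\int_1^nr_c\,c^{-2}dc$, where
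\[
r_c=\Delta_c(\widetilde\tau_c)/c+(1-1/c)Z(\tau_c,\widetilde\tau_c)-W(\tau_c,\widetilde\tau_c).
\]
Hence $|r_c|\le\Delta_c(\widetilde\tau_c)+N(\tau_c,\widetilde\tau_c)$. The maximizing property of $\widetilde\tau_c$ gives
\begin{equation}\label{basic}
0\le N(\tau_c,\widetilde\tau_c)+p(\tau_c)-p(\widetilde\tau_c)-\Delta_c(\widetilde\tau_c).
\end{equation}
Adding three times (\ref{basic}), we obtain on $\Omega$
\[
|r_c|\le\Gamma_c+\bigl[3(p(\tau_c)-p(\widetilde\tau_c))_+-\Delta_c(\widetilde\tau_c)\bigr].
\]
The concave majorant of $A(0,\cdot)$ touches it at $\tau_c$, so $\Delta_c(t)\ge\int_t^{\tau_c}(m^\downarrow-c)$ for $t<\tau_c$. The bracket is therefore at most $\int_0^{\tau_c}(3p'-(m^\downarrow-c))_+\,d\omega$. Integrate this against $c^{-2}dc$ and exchange the integrals. For any $t>0$ the result is at most
\[
\int\min\{\tfrac92p'^2,\,3p'\ell^*\}\,d\omega\ \lesssim\ \widetilde V^{4/5}t^{1/5}+\widetilde V^{2/5}t^{-2/5}D+n^{-2/3}D ,
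\]
where the contribution of the first summand of $p'$ was split at $\omega=t$. Choosing $t=D^{5/3}\widetilde V^{-2/3}$ gives $\widetilde V^{2/3}D^{1/3}+n^{-2/3}D$ up to a constant. By \textbf{A1} and \textbf{A2}, its expectation on $\Omega$ is $\lesssim\varrho^{2/3}D$. Together with \textbf{A3} this yields
\[
E\bigl[|\ISE(K_1)-\ISE(K^*)|\one_\Omega\bigr]\lesssim\varrho^{2/3}D/n .
\]
On $\Omega^c$ we have $\ISE(K_1)\lesssim T_0+V\lesssim T_0$ and $\ISE(K^*)\lesssim D+V\lesssim T_0$. By \textbf{A2} this event contributes $\lesssim V/n\lesssim\varrho D/n$.\eop

\head{Proof of Theorem 2(a)}If $\tau_c\le T$, then (\ref{basic}) holds with $p=0$, and $|r_c|\le\Gamma_c$. Suppose $\tau_c>T$. As $T\ge2D$, (\ref{tau}) forces $c-1<2D/T\le1$. Comparing $\widetilde\tau_c$ with the admissible point $\tau_2$ gives (\ref{basic}) with $\Delta_c(\tau_2)+|Z(\tau_2,\tau_c)|$ added on the right. So $|r_c|$ exceeds $\Gamma_c$ by at most three times this quantity. By (\ref{tau}) and \textbf{A1}, its expectation is $\lesssim D+\sqrt{MD/(c-1)}$. The integral over $1<c<1+2D/T$ is $\lesssim D^2/T+M$. Now apply \textbf{A3}.\eop

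\medskip
Theorems 2(b) and 3 are proved in appendices A.2 to A.4.

\head{Proof of the Corollary}(a) If $D$ stays bounded along a subsequence, then $(n-1)\int_{2D}^\infty a\le4D$ forces $\varphi$ to have compact support. Otherwise $nR\to\infty$ and $\rho\to0$. For compactly supported $\varphi$, a sinc kernel gives $R=O(1/n)$. Apply Theorem 1 in both cases.

(b) On $\mathcal S_\beta(L)$ with $\beta>1/2$, the norm $\|f\|_\infty$ is uniformly bounded, and a sinc kernel gives $R=O(n^{-2\beta/(2\beta+1)})$. The upper bound follows from (\ref{special}). The lower bound is proved at the end of appendix A.4.\eop

\section{The empirical process}

For a bounded interval $I$ let $k_I(x)=\int_I\cos(\omega x)\,d\omega$ and $g_I(x)=Ek_I(x-X_1)=\operatorname{Re}\int_Ie^{i\omega x}\bar\varphi\,d\omega$. Let
\[
H_I(x,x')=k_I(x-x')-g_I(x)-g_I(x')+Eg_I(X_1).
\]
Since $\int_I(y-1)=n^{-1}\sum_{i\ne j}k_I(X_i-X_j)$, Hoeffding's decomposition reads
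\[
Z=2W+U,\qquad W(I)=\frac1\kappa\sum_j\bigl(g_I(X_j)-Eg_I(X_j)\bigr),\qquad U(I)=\frac1n\sum_{i\ne j}H_I(X_i,X_j).
\]
Lemma 1 in appendix A.1 bounds the moments of $W$ and $U$, and Lemma 2 turns these into maximal inequalities.

\head{Proof of A1}For $I=(0,2D)$, Lemma 1 gives $\int_Ia=Eg_I(X_1)\lesssim(M\int_Ia)^{1/2}$, so $\int_Ia\lesssim M$. Also $\int_{2D}^\infty a\le4D/(n-1)\lesssim M$. Thus $V\lesssim M$.

Lemma 1 with $b=\max\{|I|,D\}$ and Lemma 2 with $\mu=\alpha$ give
\begin{equation}\label{W}
\|W^*(I)\|_4^2\lesssim\varrho\,\alpha(I)\max\{|I|,D\}.
\end{equation}
Split $I$ at $2D$. The left part has length at most $2D$, and the right part has $\alpha$-measure at most $4D$. Hence $\|W(I)\|_4^2\lesssim MA(I)$ for every $I$. Since $EU(I)^2\le2V|I|$ and $|I|\le A(I)$, \textbf{A1} follows.\eop

\medskip
The last bound on $W$ and the two lemmas also give
\begin{equation}\label{N}
EU^*(I)^4\lesssim V^2|I|^2+\frac{V|I|^3}{n^2},\qquad EN^*(I)^4\lesssim M^2A(I)^2+\frac{VA(I)^3}{n^2}.
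\end{equation}
Let $t_0\le n^{16}V$ and $\frac12n^{-2/3}\le\eta\le1$. Applying the second part of Lemma 2 to $Z$ and $W$ on both sides of $t_0$, we get
\begin{equation}\label{drift}
E\sup_{t\le n^{16}V}\Bigl(4N(t_0,t)-\frac\eta2|A(t_0,t)|\Bigr)\lesssim\frac M\eta+\frac{V\ln n}{n^2\eta^3}\lesssim\frac M\eta .
\end{equation}

\head{Proof of A2}Let $d$ be the second smallest of the distances $d_{ij}=|X_i-X_j|$, $i<j$, and let $T_0=n^2/d$. Treating the closest pair separately,
\begin{equation}\label{sine}
\int_0^t(y-1)=\frac2n\sum_{i<j}\frac{\sin(td_{ij})}{d_{ij}}\le\frac{2t}n+\frac nd .
\end{equation}
For $t>T_0$ this is less than $3t/n$. So the functions maximized by $\widetilde\tau_c$ and in the definition of $\widetilde V$ are negative beyond $T_0$. They vanish at $0$, so their maximizers exist and lie in $[0,T_0]$.

We have $P(d_{12}\le h)\le hV$ and $\sup_xP(|X_1-x|\le h)\le(hV)^{1/2}$. Two distinct pairs are either disjoint or share one point. A union bound gives $P(d\le h)\le2n^4(hV)^{3/2}$. Hence $P(T_0>xV)\le2n^7x^{-3/2}$, and $E[T_0\one_{\Omega^c}]\le6V/n$.

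Since $\int_0^t(y-2)=2\alpha(0,t)+Z(0,t)-A(0,t)$, (\ref{drift}) gives $nE[\widetilde V\one_\Omega]\lesssim nV+M\lesssim nV$. Finally,
\[
\widetilde V\ge\int_0^{2D}\Bigl(\frac a2-|\varphi_n-\varphi|^2-\frac2n\Bigr)\ge\frac V2-\frac{2D}{n-1}-\frac{4D}n-\int_0^{2D}|\varphi_n-\varphi|^2 .
\]
The subtracted terms are non-negative and have total expectation $\lesssim D/n$. Markov's inequality completes the proof.\eop

\head{Proof of A3}Write $c=e^s$ and $\tau[s]=\tau_{e^s}$. Then $c^{-2}dc=e^{-s}ds$, and $\tau[s]\le2D/\min\{s,1\}$ by (\ref{tau}).

\emph{Step 1: a margin at each level.} Let $t'=\tau[s-\eta]$ with $0<\eta<s$, and let $t\ge t'$. The maximizing property of $t'$ gives $A(t',t)\le ce^{-\eta}(t-t')$. Therefore
\begin{equation}\label{right}
\Delta_c(t)\ge G_c(t')-G_c(t)=c(t-t')-A(t',t)\ge\eta A(t',t).
\end{equation}
In the same way, for $0<\eta\le1$ and $t\le t''=\tau[s+\eta]$,
\begin{equation}\label{left}
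\Delta_c(t)\ge(1-e^{-\eta})A(t,t'')\ge\tfrac\eta2A(t,t'').
\end{equation}
Let $s_0\le1$ be the power of $2$ in $[\varrho^{2/3},2\varrho^{2/3})$.

\emph{Step 2: the levels $s>s_0$.} Cover $(s_0,\infty)$ by blocks $(s_1,s_1+\sigma]$ with $\sigma=\min\{s_1,1\}$, where $s_1$ runs through $s_0,2s_0,4s_0,\dots,1$ and then $2,3,\dots$. On such a block put
\[
\eta=\tfrac12\varrho^{1/3}\sigma^{1/2}\in[\tfrac12n^{-2/3},\tfrac12\sigma],\qquad J_s=(\tau[s+\eta],\tau[s-\eta]).
\]
We have $\tau[s-\eta]\le4D/\sigma\le4n^{5/3}V$, and so $A(J_s)\lesssim n^2V$. Use (\ref{N}) inside $J_s$, and (\ref{drift}), (\ref{right}), (\ref{left}) outside. This gives
\[
E\Gamma_c\lesssim\sqrt{MA(J_s)}+M/\eta .
\]
A single $J_s$ may be long, but their average is short. With $s_2=s_1+\sigma$, telescoping and the maximizing property of $\tau[s_2+\eta]$ yield
\[
\int_{s_1}^{s_2}A(J_s)\,ds\le2\eta\,A\bigl(\tau[s_2+\eta],\tau[s_1-\eta]\bigr)\le2\eta\,e^{s_2+\eta}\tau[s_1-\eta]\lesssim\eta\,e^{s_1}D/\sigma .
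\]
By the Cauchy--Schwarz inequality the block contributes
\[
\lesssim e^{-s_1}\bigl(\sqrt{M\eta\,e^{s_1}D}+\sigma M/\eta\bigr)\lesssim e^{-s_1/2}\sigma^{1/4}\varrho^{2/3}D .
\]
The sum over the blocks is $\lesssim\varrho^{2/3}D$.

\emph{Step 3: the levels $s\le s_0$.} Let $B_k=2^kD$ and $I_k=(B_k,2B_k]$ for $k\ge1$. Let $t_1$ be the smallest $B_k\ge22D/s$, and $J=(\tau[s+1],t_1)$. Then $\tau_c\in\bar J$, and $A(J)\lesssim D/s$ by (\ref{tau}). For $t>t_1$, (\ref{tau}) also gives
\[
\Delta_c(t)\ge(c-1)t-cD-c^2D\ge st/2,\qquad\tau_c\le t/8,\qquad p(t)-p(\tau_c)\ge p(t)/2 .
\]
Moreover $\sum_{B_k<t}B_k\le2t$ and $\sum_{B_k<t}p(B_k)\le3p(t)$. Using (\ref{left}) with $\eta=1$ to the left of $J$, we obtain
\begin{align*}
\Gamma_c\le4N^*(J)&+\sup_{t\le\tau[s+1]}\bigl(4N(t,\tau[s+1])-\tfrac12A(t,\tau[s+1])\bigr)\\
&+\sum_{B_k<\bar T}\bigl(4N^*(I_k)-\tfrac14sB_k-\tfrac12p(B_k)\bigr)_+ .
\end{align*}
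By (\ref{N}) and (\ref{drift}), the first two terms contribute
\[
\lesssim\int_0^{s_0}\Bigl(\sqrt{\frac{MD}s}+\Bigl(\frac{VD^3}{n^2s^3}\Bigr)^{1/4}+M\Bigr)ds\lesssim(\varrho^{5/6}+\varrho^{11/12}+\varrho)D .
\]
For the third, use $\int_0^\infty(x-sB/4)_+ds=2x_+^2/B$ and $N^*\le3W^*+U^*$. By (\ref{W}),
\[
\sum_kEW^*(I_k)^2/B_k\lesssim\varrho\,\alpha(2D,\infty)\lesssim\varrho D .
\]
It remains to bound $\sum_{B_k<\bar T}E\,Y_k$, where $Y_k=(8U^*(I_k)-p(B_k))_+^2/B_k$.

\emph{Step 4: the sum over octaves.} For $B_k\le n^2V$, (\ref{N}) gives $EU^*(I_k)^4\lesssim V^2B_k^2$, and hence $EY_k^2\lesssim V^2$. In the case of $K_0$ there are $\lesssim\ln(T/(nR))$ terms, all of this kind, and the claim follows.

In the case of $K_1$ there are $\lesssim\ln n$ terms. We use $Y_k\lesssim U^*(I_k)^4/(p(B_k)^2B_k)$ and distinguish three situations.
\begin{itemize}
\item For $B_k>n^2V$, (\ref{N}) and $p(B_k)\ge n^{-2/3}B_k$ give $EY_k\lesssim Vn^{-2/3}$. The sum of these terms is $\lesssim V$.
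\item For $B_k\le n^2V$, the event $\{\widetilde V\ge V/4\}$ contributes $\lesssim V(V/B_k)^{1/5}$. This geometric series has sum $\lesssim V$.
\item For $B_k\le n^2V$, the event $\{\widetilde V<V/4\}$ contributes $\lesssim V(D/(nV))^{1/2}\le V(D/(nV))^{1/3}$, by Cauchy--Schwarz and \textbf{A2}. As $\ln n\lesssim n^{1/3}$, the sum is $\lesssim V^{2/3}D^{1/3}$.
\end{itemize}
By \textbf{A1}, all three sums are $\lesssim\varrho^{2/3}D$.\eop

\section{Practical computation}

Both kernels are explicit. The primitive of $y$ is given in closed form by the identity in (\ref{sine}). Its maximum after subtraction of $2t$ is $n\widetilde V$, and $K_1$ is read off from one concave majorant. Only frequencies below the observable bound $T_0$ matter. The kernel $K_0$ is obtained in the same way on $[0,T]$ with $p=0$. On a grid of frequencies, the pool-adjacent-violators algorithm finds the majorant in linear time, as in the sequence model of Beran, D\"umbgen (1998). The theorems concern the exact majorant; we have not analysed the discretization error.

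\appendix
\section{Appendix}

\subsection{Moment and maximal inequalities}

The first bound below is a large sieve inequality, proved by the method of Gallagher (1967). The bound on $EU^4$ is of the type given by Gin\'e, Lata\l a, Zinn (2000).

\head{Lemma 1}{\sl If $|I|\le b$, then
\begin{gather*}
Eg_I(X_1)^2\lesssim bQ(1/b)\int_Ia,\qquad\|W(I)\|_4^2\lesssim\alpha(I)\,b\,\bigl(Q(1/b)+1/n\bigr),\\
EU(I)^2\le2V|I|,\qquad EU(I)^4\lesssim V^2|I|^2+V|I|^3/n^2 .
\end{gather*}}
\head{Proof}Let $\omega_0$ be the midpoint of $I$ and $h(x)=\int_Ie^{i(\omega-\omega_0)x}\bar\varphi\,d\omega$. Then $|g_I|\le|h|$, $\|h\|_2^2=2\pi\int_Ia$ and $\|h'\|_2\le\frac b2\|h\|_2$. On an interval $J$ of length $1/b$ we have $\sup_J|h|^2\le b\int_J|h|^2+2\int_J|hh'|$. Summing over a partition of the line gives $\int|h|^2f\le2bQ(1/b)\|h\|_2^2$, which is the first claim. The second follows from $\|g_I\|_\infty^2\le b\int_Ia$ and
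\[
EW(I)^4\lesssim n^2(Eg_I^2)^2+n\|g_I\|_\infty^2Eg_I^2 .
\]

Write $H_{ij}=H_I(X_i,X_j)$. We have $|k_I|\le|I|$ and $\|k_I\|_2^2=\pi|I|$, and $X_1-X_2$ has a density bounded by $\|f\|_2^2$. Hence
\[
EH_{12}^2\le V|I|,\qquad EH_{12}^4\lesssim V|I|^3,\qquad E[H_{12}^2|X_1]\lesssim\|k_I\|_4^2\|f\|_2\le V^{1/2}|I|^{3/2}.
\]
The first of these gives the bound on $EU^2$. In the expansion of $E(\sum H_{ij})^4$, a term vanishes if some index occurs only once. By Cauchy--Schwarz, the remaining terms with four, three and two distinct indices are bounded by $(EH_{12}^2)^2$, $E[H_{12}^2H_{13}^2]$ and $EH_{12}^4$ respectively. So
\[
EU(I)^4\lesssim V^2|I|^2+V^{3/2}|I|^{5/2}/n+V|I|^3/n^2 .
\]
The middle term is the geometric mean of the other two.\eop

\head{Lemma 2}{\sl Let $Y(J)$ be the integral over $J$ of a bounded random function, and let $\mu$ be a finite, absolutely continuous measure on an interval $I$. Suppose that $EY(J)^4\le v^2\mu(J)^2+v'\mu(J)^3$ for all intervals $J\subseteq I$. Then $EY^*(I)^4\lesssim v^2\mu(I)^2+v'\mu(I)^3$. If $J_t$ denotes the interval between a fixed endpoint of $I$ and $t$, then for $\eta>0$
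\[
E\sup_{t\in I}\bigl(|Y(J_t)|-\eta\mu(J_t)\bigr)\lesssim\frac v\eta+\frac{v'}{\eta^3}\ln\Bigl(2+\frac{\eta^2\mu(I)}v\Bigr).
\]}
\head{Proof}Bisect $I$ repeatedly into parts of equal $\mu$-measure. The process $Y$ is continuous and vanishes on $\mu$-null intervals. So $Y^*(I)\le2\sum_{k\ge0}\max|Y(J)|$, where the maximum is over the $2^k$ intervals of generation $k$. The $L_4$-norm of this maximum is at most $2^{-k/4}(v^2\mu(I)^2+v'\mu(I)^3)^{1/4}$. This proves the first claim.

For the second, let $I_k$ be the interval at the given endpoint with measure $\min\{2^kv/\eta^2,\mu(I)\}$. The supremum is at most $v/\eta+\sum_{k\ge1}(Y^*(I_k)-2^{k-1}v/\eta)_+$, the sum ending once $I_k$ has full measure. Since $(z-x)_+\le z^4/x^3$ for $x>0$, the $k$th term has expectation $\lesssim2^{-k}v/\eta+v'/\eta^3$.\eop

\subsection{Proof of Theorem 2(b)}

Here constants depend on $f$, and $n$ is large. We have $M\lesssim1\lesssim D=o(\ln n)$. Put $t_0=2D$ and
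\[
\Psi(c)=\max_{t\le n}\int_{t_0}^t(y-c)\ge0,\qquad\text{so that}\qquad\Psi'(c)=t_0-\widetilde\tau_c\ \text{ a.e.}
\]
If $\widetilde\tau_c>t_0$, then $\int_{t_0}^{\widetilde\tau_c}y\ge c(\widetilde\tau_c-t_0)$. Keeping only the frequencies above $t_0$ and the levels $c\le2$, we find
\begin{align*}
\pi n\,\ISE(K_0)&\ge\frac12\int_{t_0}^\infty\ell^2y-n\int_{t_0}^\infty a\ \ge\ \frac14\int_1^2(c-1)(\widetilde\tau_c-t_0)\,dc-6D\\
&=\frac14\Bigl(\int_1^2\Psi(c)\,dc-\Psi(2)\Bigr)-6D .
\end{align*}
For $t<t_0$ we have $\int_{t_0}^t(y-2)\le4D$, and for $t>t_0$ this integral is at most $8D+Z(t_0,t)-A(t_0,t)$. So $E\Psi(2)\lesssim D$ by (\ref{drift}).

Let $I=(t_0,t_0+t)$ with $D+1\le t\le n/2$. By orthogonality of $U$ and $W$,
\[
EZ(I)^2\ge EH_{12}^2\ge Ek_I^2(X_1-X_2)-2Eg_I^2\ge\frac12\iint_{I\times I}a(\omega-\omega')\,d\omega\,d\omega'-2t\int_Ia\ \gtrsim\ t .
\]
Also $EZ(I)^4\lesssim t^2$ by (\ref{N}). H\"older's inequality gives $EZ(I)_+=\frac12E|Z(I)|\ge\epsilon\sqrt t$ for some $\epsilon>0$. Since $\Psi(1+u)\ge Z(I)_+-ut$, the choice $t=\epsilon^2/(4u^2)$ gives $E\Psi(1+u)\ge\epsilon^2/(4u)$. This is valid for $u$ between constant multiples of $n^{-1/2}$ and $(D+1)^{-1/2}$. Hence $\int_1^2E\Psi\gtrsim\ln n$, which dominates $D$.\eop

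\subsection{Proof of Theorem 3(a)}

Rescaling the line multiplies $L$, $r$ and all risks by the same factor. We may therefore fix the value of $L$, here and in A.4.

\emph{The densities.} Fix a bounded density $f_0$ whose characteristic function $\varphi_0$ vanishes outside $[-\frac12,\frac12]$. Under $f_0$, the observation modulo $2\pi$ is uniform. Let $a_0=\int_{\mathbb R}|\varphi_0|^2$ and $L=\frac32\|f_0\|_\infty$. Let $\epsilon,u\in(0,\frac12)$ be small constants, to be chosen in this order, and let $b$ be a large integer. Put
\[
\delta=\frac u{2b},\qquad l=\lfloor\epsilon\delta^{-2}\rfloor,\qquad B=bl,\qquad\vartheta^2=\frac{4\delta}{(n-1)a_0},\qquad J_i=\{(i-1)l+1,\dots,il\}.
\]
Let $r_k=\pm1$ be the Rudin--Shapiro signs, which satisfy $|\sum_{k\le j}r_ke^{ikx}|\lesssim\sqrt j$ for all $j$ and $x$ (Rudin (1959)). For $\sigma\in\{0,1\}^b$ and $\varepsilon\in\{\pm1\}^B$ define $f_{\sigma,\varepsilon}=f_0(1+S_0+\sum_{i=1}^b\sigma_iS_i)$, where
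\[
S_0=\vartheta\sum_{i=1}^b\sqrt{2(b-i)}\sum_{k\in J_i}r_k\cos kx,\qquad S_i=\vartheta\sum_{k\in J_i}\varepsilon_k\sin kx .
\]
Abel summation gives $\|S_0\|_\infty\lesssim\sqrt{B/n}$. Also $\|S_i\|_\infty\le\vartheta l\lesssim\sqrt{B/(un)}$. For independent uniform signs $\varepsilon_k$, the Salem--Zygmund inequality (Kahane (1985), ch.~6) gives $\|\sum\sigma_iS_i\|_\infty\lesssim\vartheta\sqrt{B\ln B}\lesssim\sqrt{B/n}$ with probability at least $9/10$. We assume $B\le\epsilon_1n$, with $\epsilon_1=\epsilon_1(u)\le1$ so small that all three bounds are at most $1/8$.

Call $(\sigma,\varepsilon)$ admissible if $\|\sum\sigma_iS_i\|_\infty\le1/4$. Then $f_{\sigma,\varepsilon}$ is a density between $\frac12f_0$ and $\frac32f_0$. Its spectrum lies in $[-B-\frac12,B+\frac12]$, so $R_n\le B/n$. For $k\in J_i$ and $|\omega-k|<\frac12$,
\[
m(\omega)-1=(2(b-i)+\sigma_i)\,\delta\,|\varphi_0(\omega-k)|^2/a_0 .
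\]
The average of $m$ over this cell is $\bar m=1+(2(b-i)+\sigma_i)\delta\le1+u$. On $\mathcal I=(\frac12,B+\frac12)$, the step function $\bar m$ decreases by at least $\delta$ from each block to the next. Put $\ell^\sigma=1-1/\bar m$ on $\mathcal I$. Let $K^\sigma\in\mathcal K$ have Fourier transform $1$ on $[0,\frac12]$, $\kappa\ell^\sigma$ on $\mathcal I$, and $0$ beyond.

\emph{Reduction to estimating $\ell^\sigma$.} Let $K\in\mathcal K$ be arbitrary, with $\widehat K=\kappa\ell$. Let $t_c$ and $t_c^\sigma$ be the cut-offs of $K$ and $K^\sigma$, clipped to the closure of $\mathcal I$. Put
\[
\bar\Delta_c(t)=\int_t^{t_c^\sigma}(\bar m-c),\qquad F_c(I)=(1-1/c)Z(I)-W(I)-\frac1c\int_I(m-\bar m).
\]
As in (\ref{layer}), the frequencies in $\mathcal I$ contribute
\[
2\int_1^n\bigl[\bar\Delta_c(t_c)/c+F_c(t_c^\sigma,t_c)\bigr]\frac{dc}{c^2}
\]
to $\pi n\kappa^{-2}(\ISE(K)-\ISE(K^\sigma))$. Furthermore $2\int_1^n\bar\Delta_c(t_c)c^{-3}dc=\int_{\mathcal I}\bar m(\ell-\ell^\sigma)^2$. Outside $\mathcal I$, the expected loss of $K^\sigma$ is at most $1/n$. Hence, for data-dependent $K$,
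\begin{equation}\label{reduce}
\frac{\pi n}{\kappa^2}\bigl(E[\ISE(K)]-R_n\bigr)\ge\frac12E\int_{\mathcal I}(\ell-\ell^\sigma)^2-2\int_1^nE\Lambda_c\,\frac{dc}{c^2}-\pi,
\end{equation}
where $\Lambda_c=\sup_{t\in\mathcal I}\bigl(|F_c(t_c^\sigma,t)|-\bar\Delta_c(t)/(2c)\bigr)$.

For $I\subseteq\mathcal I$ we have $\alpha(I)\lesssim u|I|$ and $|\int_I(m-\bar m)|\lesssim u\min\{|I|,1\}$. As the density is bounded and $B\le n$, Lemma 1 gives $\|F_c(I)\|_4^2\lesssim(u+(1-1/c)^2)|I|$. If $c\ge1+2u$, then $(c-\bar m)/c\ge\frac12(1-1/c)\gtrsim u$, and Lemma 2 gives $E\Lambda_c\lesssim1$. If $c<1+2u$, then $|\bar m-c|\ge\delta$ outside an interval of length $2l$ containing $t_c^\sigma$, and Lemma 2 gives $E\Lambda_c\lesssim\sqrt{ul}+u/\delta$. Altogether
\begin{equation}\label{small}
\int_1^nE\Lambda_c\,\frac{dc}{c^2}\lesssim1+u\bigl(\sqrt{ul}+u/\delta\bigr)\lesssim1+\sqrt u\,b .
\end{equation}

\emph{Testing.} Draw $\varepsilon$ uniformly. If $(\sigma,\varepsilon)$ is inadmissible, replace $\varepsilon$ by a fixed admissible choice. Let $P_\sigma$ be the resulting law of the sample. Let $\sigma'$ differ from $\sigma$ only in that $\sigma_i=0$ and $\sigma_i'=1$. Condition on signs outside $J_i$ for which $\|\sum\sigma_jS_j\|_\infty\le1/8$; such signs have probability at least $9/10$. Then no replacement takes place, and the density $f_\sigma$ under $\sigma$ does not depend on the remaining signs.

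We use the second moment method of Ingster (see Ingster, Suslina (2003)). The $\chi^2$-divergence between the two conditional laws satisfies
\[
1+\chi^2=E\bigl(1+\varepsilon^\top\Xi\varepsilon'/n\bigr)^n\le E\exp(\varepsilon^\top\Xi\varepsilon')\le\exp\bigl(l\|\Xi\|^2/2\bigr).
\]
Here $\varepsilon,\varepsilon'$ are independent sign vectors on $J_i$, and $\Xi_{kk'}=n\vartheta^2\int(f_0^2/f_\sigma)\sin kx\sin k'x\,dx$. The operator norm satisfies $\|\Xi\|\le n\vartheta^2\lesssim\delta$. Fix $\epsilon$ so small that $\chi^2\le1$. Then the total variation distance between $P_\sigma$ and $P_{\sigma'}$ is at most $\frac1{10}+\frac12$.

Changing $\sigma_i$ changes $\ell^\sigma$ by at least $\delta/4$ on the $i$th block and nowhere else. Assouad's lemma (Tsybakov (2009), Theorem 2.12) now gives
\[
\max_\sigma E_\sigma\int_{\mathcal I}(\ell-\ell^\sigma)^2\gtrsim b\,l\delta^2\gtrsim b,
\]
with a constant independent of $u$. Fix $u$ small enough. By (\ref{reduce}) and (\ref{small}), for large $b$ some admissible density has $E[\ISE(K)]-R_n\gtrsim b/n\asymp B^{1/3}/n$. Finally, take the largest $b$ with $B\le\min\{nr,\epsilon_1n\}$. Since $r\le L$, we have $B\asymp nr$, and $b$ is large if $C_0$ is.\eop

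\subsection{Proof of Theorem 3(b)}

We construct a prior under which no estimator does appreciably better than a fixed kernel, while the oracle gains by adapting to the realized density. Constants may depend on $\gamma$.

\emph{The prior.} Fix a real Schwartz function $\psi$ with $\|\psi\|_2=1$ and spectrum in $[-1,1]$. Let $L=(\|\psi\|_\infty+\frac12)^2$ and $B=nr\le Ln^\gamma$; thus $B$ is large if $C_0$ is. Let $\Pi=B^\epsilon$ with a fixed $0<\epsilon<1/\gamma-5/3$, so that $\Pi B^2/n=o(B^{1/3})$. Put
\[
\chi=\one_{[-\Pi/2,\Pi/2]}*\psi^2,\qquad q=\psi\chi .
\]
Then $0\le\chi\le1$ and $\sum_j\chi(x+j\Pi)=1$. The spectra of $\chi$ and $q$ lie in $[-2,2]$ and $[-3,3]$. Since $\psi$ decays faster than any power, $\|q\|_2^2=1-O(1/B)$.

Let $\lambda_0(\omega)=\frac12(1-\omega/B)_+$ and $v=\lambda_0/(1-\lambda_0)\le1$. Let $e_1,\dots,e_d$ list the functions $\sqrt{2/\Pi}\cos\omega_kx$ and $\sqrt{2/\Pi}\sin\omega_kx$ with $\omega_k=2\pi k/\Pi\in[6,B]$. Let $v_j$ be the value of $v$ at the frequency of $e_j$. Note that $d\le\Pi B$. For a standard normal vector $\theta\in\mathbb R^d$ put
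\[
\xi=\sum_j\sqrt{v_j}\,\theta_je_j,\qquad h_\theta=\psi+\frac{\chi\xi}{2\sqrt n},\qquad f_\theta=\frac{h_\theta^2}{\mathcal N},\qquad\mathcal N=\|h_\theta\|_2^2 .
\]
We have $\chi\xi\perp\psi$ and $\|\chi\xi\|_2^2\le\sum v_j\theta_j^2$. So $\mathcal N$ is even in $\theta$, and $1\le\mathcal N\le1+|\theta|^2/(4n)$. Moreover
\begin{equation}\label{expand}
\mathcal Nf_\theta=\psi^2+\frac{q\xi}{\sqrt n}+\frac{\chi^2\xi^2}{4n}.
\end{equation}
The spectrum of $f_\theta$ lies in $[-2B-4,2B+4]$. Hence $R_n(f_\theta)\le B/n=r$ and $\|f_\theta\|_2^2\le B$.

Let $\Theta=\{\|\xi\|_\infty^4\le nB/\Pi\}$. On $\Theta$ we have $f_\theta\in\mathcal F(L,r)$. For every integer $j\ge1$,
\[
\|\xi\|_\infty^{2j}\le\frac1\Pi\int_0^\Pi\xi^{2j}+2j\int_0^\Pi|\xi|^{2j-1}|\xi'| .
\]
Since $E\xi(x)^2\le B$ and $E\xi'(x)^2\le B^3$, Markov's inequality gives $P(\Theta^c)\le C_j\Pi B(\Pi B/n)^{j/2}$. For large $j$ this is $O(n^{-3})$.

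\emph{The Bayes risk.} Let $\check f$ be any estimator. Projecting onto a ball, we may assume $\|\check f\|_2^2\le L$. We follow the proof of the van Trees inequality (Gill, Levit (1995)). Let $S$ be the $\theta$-gradient of the logarithm of the joint density of $\theta$ and the sample. Then $E[S|X_1,\dots,X_n]=0$ and $E[S|\theta]=-\theta$. The Fisher information of the sample in a direction $z\in\mathbb R^d$ is at most
\[
4n\bigl\|\partial_z(h_\theta/\|h_\theta\|_2)\bigr\|_2^2\le4n\|\partial_zh_\theta\|_2^2\le\sum_jv_jz_j^2 .
\]
So $E[SS^\top]\le\operatorname{diag}(1+v_j)$. By (\ref{expand}) and the symmetry $\theta\mapsto-\theta$,
\[
E\bigl[(\check f(x)-f_\theta(x))S\bigr]=E[\theta f_\theta(x)]=n^{-1/2}q(x)\,\Sigma\,\mathbf e(x),
\]
where $\mathbf e(x)=(\sqrt{v_j}e_j(x))_j$ and $\Sigma=E[\theta\theta^\top/\mathcal N]$. We have $\|\mathrm{Id}-\Sigma\|\le(d+2)/(4n)$ and $|\mathbf e(x)|^2\le B$. Also
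\[
\sum_j\frac{v_je_j(x)^2}{1+v_j}=\frac2\Pi\sum_k\lambda_0(\omega_k)=\frac B{4\pi}+O(1).
\]
Apply the Cauchy--Schwarz inequality for each $x$ and integrate. This gives
\begin{equation}\label{bayes}
nE\|\check f-f_\theta\|_2^2\ge\int q^2\sum_j\frac{(\Sigma\mathbf e)_j^2}{1+v_j}\,dx\ge\frac B{4\pi}-O\Bigl(1+\frac{\Pi B^2}n\Bigr).
\end{equation}

\emph{The risk of the oracle.} Let $\zeta$ be the Fourier transform of $q\xi$. For $\omega>0$,
\[
\zeta(\omega)=\sum_k\sqrt{v(\omega_k)/\Pi}\;z_k\,\widehat q(\omega-\omega_k),
\]
with independent standard complex normal $z_k$. Each derivative of $\widehat q$ is bounded uniformly in $\Pi$. So the Riemann sums $\Pi^{-1}\sum_{k\in\mathbb Z}|\widehat q(\omega-\omega_k)|^2$ differ from $\|q\|_2^2$ by less than any power of $1/\Pi$. As $|v'|\le2/B$, we get $E|\zeta(\omega)|^2=v(\omega)+O(1/B)$ for $\omega\ge9$. Furthermore $E|\zeta|^2\lesssim1$ everywhere, $\zeta=0$ beyond $B+3$, and $E|\zeta(\omega)-\zeta(\omega')|^2\lesssim|\omega-\omega'|^2$.

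Divide $[B/4,B/2]$ into $\lfloor B^{1/3}\rfloor$ equal intervals $J_i$. Let $g_i(\omega)=\operatorname{dist}(\omega,J_i^c)/B$, so that $\int g_i^2\asymp1$. Put
\[
\Xi_i=\int g_i\bigl((1-\lambda_0)|\zeta|^2-\lambda_0\bigr).
\]
On $[B/4,B/2]$ we have $E|\zeta|^2\ge1/4$. Hence $|E\zeta(\omega)\bar\zeta(\omega')|\ge1/8$ there when $|\omega-\omega'|$ is less than a small constant. The covariance of $|\zeta(\omega)|^2$ and $|\zeta(\omega')|^2$ is $|E\zeta(\omega)\bar\zeta(\omega')|^2$. Therefore $\operatorname{Var}\Xi_i\gtrsim\int g_i^2\gtrsim1$. A quadratic polynomial in Gaussian variables satisfies $\|\Xi_i\|_4\le3\|\Xi_i\|_2$, and so $E|\Xi_i|\gtrsim1$.

For $0<\delta\le\frac12$ let $\lambda=1$ on $[0,2]$ and $\lambda=\lambda_0+\delta\sum_i\operatorname{sign}(\Xi_i)g_i$ on $(2,\infty)$. For each $\theta$ this defines a kernel in $\mathcal K$, and $\lambda$ is even in $\theta$. Let $\zeta_2$ be the Fourier transform of $\chi^2\xi^2/(4\sqrt n)$. By (\ref{expand}) and $\mathcal N\ge1$,
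\[
\pi nR_n(f_\theta)\le2+\int_2^\infty\bigl(\lambda^2+(1-\lambda)^2|\zeta+\zeta_2|^2\bigr).
\]
The cross term is odd in $\theta$ and has mean zero. Also $E\int|\zeta_2|^2\lesssim\Pi B^2/n$. Expanding in $\delta$ and using $\lambda_0^2+(1-\lambda_0)^2v=\lambda_0$, we get
\[
\pi nER_n(f_\theta)\le\frac B4-2\delta\sum_iE|\Xi_i|+O\bigl(\delta^2B^{1/3}\bigr)+O\Bigl(1+\frac{\Pi B^2}n\Bigr).
\]
Fix $\delta$ small and compare with (\ref{bayes}). For large $B$,
\[
E\bigl[\|\check f-f_\theta\|_2^2-R_n(f_\theta)\bigr]\gtrsim B^{1/3}/n .
\]
The event $\Theta^c$ contributes at most $O(B)P(\Theta^c)=O(n^{-2})$. So the same bound holds for some $\theta\in\Theta$, which proves Theorem 3(b).

\emph{Sobolev classes.} Take $B=n^{1/(2\beta+1)}$. Intersect $\Theta$ with $\{\|q\xi\|_2\le2\sqrt B\}$. We have $E\|q\xi\|_2^2\le B$, and $\theta\mapsto\|q\xi\|_2$ is Lipschitz with constant $\|\psi\|_\infty$. By Gaussian concentration, the added condition fails with probability exponentially small in $B$, so the argument above still applies. On the intersection, the last two terms of (\ref{expand}) have $L_2$-norm $\lesssim\sqrt{B/n}=B^{-\beta}$ and spectrum in $[-2B-4,2B+4]$. Hence $f_\theta\in\mathcal S_\beta(L_0)$ for a constant $L_0=L_0(\beta)$. A rescaling of the line maps $\mathcal S_\beta(L_0)$ onto any given Sobolev class of index $\beta$ and multiplies all risks by a constant. Since $B^{1/3}/n=n^{-1+1/(6\beta+3)}$, the lower bound in the Corollary follows.\eop

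\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Beran, R. and D\"umbgen, L. (1998). Modulation of estimators and confidence sets. {\sl Ann. Statist.} \textbf{26}, 1826--1856.

Dalelane, C. (2005). Exact oracle inequality for a sharp adaptive kernel density estimator. arXiv:math/0504382.

Efromovich, S. (2008). Adaptive estimation of and oracle inequalities for probability densities and characteristic functions. {\sl Ann. Statist.} \textbf{36}, 1127--1155.

Gallagher, P.X. (1967). The large sieve. {\sl Mathematika} \textbf{14}, 14--20.

Gill, R.D. and Levit, B.Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. {\sl Bernoulli} \textbf{1}, 59--79.

Gin\'e, E., Lata\l a, R. and Zinn, J. (2000). Exponential and moment inequalities for $U$-statistics. In {\sl High Dimensional Probability II}, 13--38. Birkh\"auser.

Groeneboom, P. (1985). Estimating a monotone density. In {\sl Proc. Berkeley Conf. in Honor of J. Neyman and J. Kiefer}, Vol. II, 539--555. Wadsworth.

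Ingster, Yu.I. and Suslina, I.A. (2003). {\sl Nonparametric Goodness-of-Fit Testing under Gaussian Models.} Springer.

Kahane, J.-P. (1985). {\sl Some Random Series of Functions}, 2nd ed. Cambridge University Press.

Lerasle, M., Magalh\~aes, N. and Reynaud-Bouret, P. (2016). Optimal kernel selection for density estimation. In {\sl High Dimensional Probability VII}, 425--460. Birkh\"auser.

Ma, Z., Foster, D. and Stine, R. (2015). Adaptive monotone shrinkage for regression. arXiv:1505.01743.

Rigollet, P. (2006). Adaptive density estimation using the blockwise Stein method. {\sl Bernoulli} \textbf{12}, 351--370.

Rigollet, P. and Tsybakov, A.B. (2007). Linear and convex aggregation of density estimators. {\sl Math. Methods Statist.} \textbf{16}, 260--280.

Rudin, W. (1959). Some theorems on Fourier coefficients. {\sl Proc. Amer. Math. Soc.} \textbf{10}, 855--859.

Stone, C.J. (1984). An asymptotically optimal window selection rule for kernel density estimates. {\sl Ann. Statist.} \textbf{12}, 1285--1297.

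Tsybakov, A.B. (2009). {\sl Introduction to Nonparametric Estimation.} Springer.

Zhang, C.-H. (2002). Risk bounds in isotonic regression. {\sl Ann. Statist.} \textbf{30}, 528--555.
\par\endgroup

\end{document}
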